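\documentclass[12pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PSD}{\mathrm{PSD}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
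\newcommand{\exSymbol}{\hfill$\diamondsuit$}

\title[ML estimation without self-adjointness]{Invariant theory and maximum likelihood estimation\\ without self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Am\'endola, Kohn, Reichenbach and Seigal proved that stability governs the existence and uniqueness of the maximum likelihood estimate in Gaussian models given by self-adjoint groups. We determine exactly which linear algebraic groups, reductive or not, satisfy the uniqueness part of their theorem. The model must be connected and the Lie algebra must satisfy a matrix inequality, which expresses convexity in the Loewner order. A stronger form of the inequality gives their complete dictionary, and the Kempf--Ness theorem, for a class of groups that properly contains the self-adjoint groups and the groups of transitive directed acyclic graphs. We also classify the groups for which the dictionary persists under sums of representations and compatible changes of inner product.
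\end{abstract}

\maketitle

\section{Introduction}

A group $G$ of invertible matrices defines a statistical model, whose members are the centred Gaussians with concentration matrix $g^*g$ for some $g\in G$. Am\'endola, Kohn, Reichenbach and Seigal~\cite{AKRS} showed that a maximum likelihood estimate (MLE) in such a \emph{Gaussian group model} is found by minimizing the norm along an orbit. Their main result, \cite[Theorems~3.10 and~3.15]{AKRS}, translates the stability of a sample into the existence and uniqueness of the MLE. This dictionary led to exact sample size thresholds for matrix and tensor normal models~\cite{DM,DMW}.

The dictionary rests on the Kempf--Ness theorem~\cite{KN,RS}, and it assumes that $G$ is self-adjoint. For a general group, only the statements on boundedness of the likelihood, and one implication on existence, are available \cite[Theorem~3.6]{AKRS}. A stable sample can then have several MLEs \cite[Example~3.12]{AKRS}. To our knowledge, the rest of the dictionary has been obtained beyond self-adjoint groups only for models that can be solved by least squares. These are the models of transitive directed acyclic graphs (TDAGs) in \cite[Theorem~5.3]{AKRS}, and of coloured DAGs in the work of Makam, Reichenbach and Seigal \cite[Theorem~A.2 and Proposition~B.6]{MRS}; see also~\cite{Rei,BHRS}. In this paper we ask which groups satisfy the dictionary.

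\subsection*{Main contributions}
Let $G$ be a real or complex linear algebraic group that contains the non-zero scalars. Let $H$ be its subgroup of matrices of determinant one, or $\pm1$ in the real case. We say that $G$ satisfies the \emph{complete dictionary} if the following hold for every tuple of samples $Y$, with log-likelihood $\ell_Y$ and stabilizer $H_Y$:
\[
\begin{matrix}
(a)& Y\text{ unstable} &\Leftrightarrow& \ell_Y\text{ unbounded from above}\\
(b)& Y\text{ semistable} &\Leftrightarrow& \ell_Y\text{ bounded from above}\\
(c)& Y\text{ polystable} &\Leftrightarrow& \text{an MLE exists}\\
(d)& Y\text{ polystable, }H_Y\text{ compact} &\Leftrightarrow& \text{finitely many MLEs}\ \Leftrightarrow\ \text{unique MLE},
\end{matrix}
\]
and the MLEs, if there are any, form one orbit of $H_Y$. Here ``finitely many'' means at least one. Over $\CC$, the left side of (d) says that $Y$ is stable.

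Our first result replaces self-adjointness by a necessary and sufficient condition. Write $\fh$ for the Lie algebra of $H$, and put
\[ Q(X)=X^2+2X^*X+(X^*)^2 .\]
\emph{Every stable tuple has a unique MLE if and only if the model is connected and}
\begin{equation}\label{eq:C}
\text{for every }X\in\fh\text{ there is }Z\in\fh\text{ such that }\quad Q(X)\succeq Z+Z^* ,
\end{equation}
see Theorem~\ref{thm:unique}. No reductivity is assumed. The same condition characterizes the groups for which every zero of the moment map has minimal norm in its orbit. For these groups, the MLEs given a polystable tuple form one orbit of its stabilizer, see Theorem~\ref{thm:oneorbit}. Geodesic convexity is not available here, and the proofs use convexity in the Loewner order and the homology of real analytic sets instead. The first step, Theorem~\ref{thm:models}, needs no group. It characterizes the closed, scale-invariant Gaussian models with a unique MLE for all data of full rank.

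Condition~\eqref{eq:C} does not imply (c), see Example~\ref{ex:lasso}. Our second result, Theorem~\ref{thm:complete}, derives the complete dictionary from a stronger form of~\eqref{eq:C}. The stronger inequality holds for self-adjoint groups and for the groups of TDAGs and coloured DAGs, so the earlier theorems for all these groups are special cases. It also holds for groups that are neither self-adjoint nor solvable by least squares, see Examples~\ref{ex:strong} and~\ref{ex:cubics}.

For a reductive group, the dictionary holds in every representation and for every compatible inner product. Our third result, Theorem~\ref{thm:classification}, classifies the groups for which it survives taking copies of the representation, adding completely reducible summands, and changing the compatible inner product. Over $\CC$ the answer is $\fg\fu\subseteq\fu$, where $\fg$ and $\fu$ are the Lie algebras of $G$ and of its unipotent radical, and the product is matrix multiplication. We do not obtain a Lie algebra condition that is both necessary and sufficient for (c) in one fixed model.

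\subsection*{Algorithmic implications}
Scaling algorithms search for a zero of the moment map. Theorem~\ref{thm:unique} says exactly when such a zero is always a certificate of global optimality. For the groups in Theorem~\ref{thm:classification}, one orthogonal projection reduces the problem to a self-adjoint group, see Corollary~\ref{cor:projection}. The methods of~\cite{BFGOWW} then apply.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. General Gaussian models are treated in Section~\ref{sec:models}, and group models in Section~\ref{sec:groups}. Section~\ref{sec:regression} contains the classification.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\KK$ is $\RR$ or $\CC$, and $V=\KK^m$. We write $A^*$ for the conjugate transpose, and over $\RR$ ``Hermitian'' means symmetric. Spaces of matrices carry the real inner product $\langle A,B\rangle=\operatorname{Re}\tr(A^*B)$ and its norm. The positive definite and semidefinite cones are $\PD_m$ and $\PSD_m$. The Loewner order is given by $A\preceq B$ if $B-A\in\PSD_m$.

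\subsection{Maximum likelihood estimation}
A \emph{model} is a non-empty set $\M$ of concentration matrices that is closed in $\PD_m$ and invariant under positive scalars. Its elements of determinant one form a closed set $\M_1$ of Hermitian matrices. A tuple of $n$ samples is a matrix $Y\in\KK^{m\times n}$. Statements about all tuples refer to all $n$. Up to constants, the log-likelihood is
\[ \ell_Y(\Psi)=\log\det\Psi-\tfrac1n f_Y(\Psi),\qquad\text{where}\quad f_Y(\Psi)=\langle YY^*,\Psi\rangle .\]
For $Y=0$ it has no critical point. For $Y\ne0$, we maximize first along rays, as in \cite[Proposition~3.4]{AKRS}. This shows that the MLEs are the matrices $nm\,\Psi/f_Y(\Psi)$, where $\Psi$ minimizes $f_Y$ on $\M_1$. When $\M_1$ is a manifold, the same rule matches the critical points of $\ell_Y$ with those of $f_Y$. If $Y$ has rank $m$, then $f_Y$ is proper on $\M_1$ and an MLE exists.

\subsection{Invariant theory}
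From now on, $G\subseteq\GL_m(\KK)$ is a Zariski closed subgroup that contains the non-zero scalars, and $\M_G=\{g^*g\mid g\in G\}$. The subgroup $H$ is as in the introduction, and $K=\{h\in H\mid h^*h=I\}$. The set $\M_1=\{h^*h\mid h\in H\}\cong K\backslash H$ is a closed real analytic submanifold of $\PD_m$. Its tangent space at $I$ is
\[ \mathcal T=\{Z+Z^*\mid Z\in\fh\},\]
which consists of matrices of trace zero. We have $f_Y(h^*h)=\|hY\|^2$.

A tuple $Y$ is \emph{unstable} if the closure of $HY$ contains zero, and \emph{semistable} otherwise. It is \emph{polystable} if $Y\neq0$ and $HY$ is closed, and \emph{stable} if in addition $H_Y$ is finite. Closures refer to the Euclidean topology. These notions do not change on passing to a closed subgroup of finite index. We call $Y$ \emph{critical} if the moment map vanishes at $Y$, that is, if $\langle XY,Y\rangle=0$ for all $X\in\fh$. Thus $hY$ is critical exactly when $h^*h$ is a critical point of $f_Y$. Parts (a) and (b) of the dictionary, and the implication ``$\Rightarrow$'' in (c), hold for every $G$ by \cite[Theorem~3.6 and Section~3.3]{AKRS}.

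We use three standard facts about groups.
\begin{itemize}
\item[(G1)] In a Lie group with finitely many components, such as $H$ or $H_Y$, every compact subgroup lies in a maximal one. The maximal compact subgroups are conjugate, and the quotient by one of them is contractible \cite[Chapter~XV]{Hoc}.
\item[(G2)] We have $H=L\ltimes U$, where $U$ is the unipotent radical, with Lie algebra $\fu$, and the \emph{Levi subgroup} $L$ is self-adjoint for some inner product \cite{Mos55,Mos56}. Hence $L$ has a Cartan decomposition $L=C\exp(\fp)$, with $C$ maximal compact in $H$. The group $L$ acts by isometries on the complete Riemannian manifold $C\backslash L$. The geodesics through the base point $o$ are the curves $oe^{tA}$ with $A\in\fp$. Over $\CC$ we have $\fp=\mathsf i\operatorname{Lie}(C)$. If $L$ is self-adjoint for the standard inner product, we can take $C=K$, and $\fp$ is then the Hermitian part of $\operatorname{Lie}(L)$.
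\item[(G3)] Each orbit $HY$ is a semialgebraic, real analytic submanifold isomorphic to $H/H_Y$. The orbits of $U$ are connected and closed, see~\cite{Bir}.
\end{itemize}

We also need two topological tools. For the basic properties of semialgebraic sets we refer to~\cite{BCR}.

\begin{theorem}[Borel--Haefliger \cite{BH}]\label{thm:BH}
A non-empty compact real analytic set of dimension $d$ has non-zero homology in degree $d$, with coefficients in $\ZZ/2$.
\end{theorem}

\begin{lemma}\label{lem:flow}
Let $f\geq0$ be a smooth proper function on a non-empty manifold $O$.
\begin{itemize}
\item[(a)] If $O$ is connected and all critical points are non-degenerate local minima, then there is exactly one critical point.
\item[(b)] If all critical values are smaller than $c$, then $\{f\le c\}$ is a retract of $O$.
\end{itemize}
\end{lemma}

\begin{proof}
By properness, the negative gradient flow exists for all positive times, and every trajectory accumulates at a critical point. In (a), the basins of attraction of the critical points therefore partition $O$ into non-empty open sets. In (b), a trajectory that starts above level $c$ crosses this level once and transversally, which defines the retraction.
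\end{proof}

\section{Loewner convex models}\label{sec:models}

In this section no group is present. We identify the form of convexity that is responsible for uniqueness of the MLE.

\begin{definition}
A model $\M$ is \emph{Loewner convex} if $\M_1+\PSD_m$ is convex. Equivalently, for all $\Psi_0,\Psi_1\in\M_1$ and $t\in[0,1]$ there is $\Psi_t\in\M_1$ with
\begin{equation}\label{eq:loewner}
\Psi_t\preceq(1-t)\Psi_0+t\Psi_1 .
\end{equation}
\end{definition}

Linear concentration models are Loewner convex, since the right side of~\eqref{eq:loewner} has determinant at least one and can be scaled down. So are geodesically convex models, by the inequality between the geometric and arithmetic means of matrices.

The next result is an analogue of the Bunt--Motzkin theorem, which says that closed sets with unique nearest points are convex. Bauschke, Wang, Ye and Yuan~\cite{BWYY} extended that theorem to the Bregman distances of supercoercive functions. The function $-\log\det$ is not supercoercive, and the answer is different.

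\begin{theorem}\label{thm:models}
A model $\M$ has a unique MLE for every tuple of rank $m$ if and only if it is Loewner convex. In this case, the following hold for tuples $Y$ of any rank.
\begin{itemize}
\item[(a)] The set of MLEs is empty or contractible.
\item[(b)] If $\M$ is a real analytic subset of $\PD_m$ and the set of MLEs is non-empty and bounded, then the MLE is unique.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\M$ be Loewner convex, let $S\in\PD_m$, and let $\Psi_0,\Psi_1$ minimize $\langle S,\cdot\rangle$ on $\M_1$. Then~\eqref{eq:loewner} is an equality for $t=1/2$, since otherwise $\Psi_{1/2}$ would have a smaller value. Strict concavity of $\log\det$ gives $\Psi_0=\Psi_1$.

Conversely, assume uniqueness. Let $\mathcal C$ be the closed convex hull of $\M_1$. Its elements have determinant at least one, so they are positive definite. We claim that for $S\in\PD_m$, the minimizer $\hat\Psi$ of $\langle S,\cdot\rangle$ on $\M_1$ is also the only minimizer on $\mathcal C$. Fix $\delta>0$. On the closed set of $\Psi\in\M_1$ with $\|\Psi-\hat\Psi\|\ge\delta$, the function $\langle S,\Psi-\hat\Psi\rangle/\|\Psi-\hat\Psi\|$ is continuous and positive. Its lower limit at infinity is at least the smallest eigenvalue of $S$. Hence there is $c>0$ such that
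\[ \|\Psi-\hat\Psi\|\le\delta+c\,\langle S,\Psi-\hat\Psi\rangle\qquad\text{for all }\Psi\in\M_1 .\]
This inequality defines a closed convex set, so it holds on $\mathcal C$. As $\delta$ was arbitrary, the claim follows.

We now approximate the minimal elements of $\mathcal C$ by such minimizers, in the spirit of~\cite{ABB}. Fix $P\in\mathcal C$. For $k\geq1$, let $\Psi^{(k)}$ minimize the proper function $\Psi\mapsto\tr\big((P^{-1/2}\Psi P^{-1/2})^k\big)$ on $\mathcal C$. The gradient at this point is
\[ S_k=kP^{-1/2}\big(P^{-1/2}\Psi^{(k)}P^{-1/2}\big)^{k-1}P^{-1/2}\in\PD_m .\]
Since $\mathcal C$ is convex, $\Psi^{(k)}$ minimizes $\langle S_k,\cdot\rangle$ on $\mathcal C$. By the claim, $\Psi^{(k)}\in\M_1$. Comparison with the value $m$ at $P$ gives $\Psi^{(k)}\preceq m^{1/k}P$. A limit point $\Psi\in\M_1$ of this sequence satisfies $\Psi\preceq P$. So $\M$ is Loewner convex.

For (a), assume that $Y\ne0$ and that the set $E$ of minimizers of $f_Y$ on $\M_1$ is not empty. If $\Psi_0,\Psi_1\in E$, then the matrix $\Psi_t$ in~\eqref{eq:loewner} lies in $E$. Thus $\RR_{>0}E$ is itself a Loewner convex model. By the first part, for each $P\in\PD_m$ the function $\langle P^{-1},\cdot\rangle$ has a unique minimizer $r(P)$ on $E$. The map $r$ is locally bounded and has a closed graph, so it is continuous. For $P,\Psi\in\M_1$, the inequality of arithmetic and geometric means gives
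\begin{equation}\label{eq:amgm}
\langle P^{-1},\Psi\rangle\ge m,\quad\text{with equality only for }\Psi=P .
\end{equation}
Hence $r$ is a retraction of the convex set $\PD_m$ onto $E$, and $E$ is contractible.

In (b), the set $E$ is also compact and real analytic. By Theorem~\ref{thm:BH} it has dimension zero. Being connected, it is a point.
\end{proof}

\begin{proposition}\label{prop:critical}
Suppose $\M_1$ is a smooth submanifold. Then $\M$ is Loewner convex if and only if, for every $Y$, all critical points of $\ell_Y$ are MLEs.
\end{proposition}

\begin{proof}
Let $\M$ be Loewner convex, let $\Psi_0$ be a critical point of $f_Y$, and let $\Psi_1\in\M_1$. Take $\Psi_t$ as in~\eqref{eq:loewner}. The eigenvalues of $\Psi_0^{-1}\Psi_t$ are positive, at most $1+O(t)$, and have product one. Hence $\Psi_t=\Psi_0+O(t)$. Along a sequence $t\to0$, the quotient $(\Psi_t-\Psi_0)/t$ converges to a tangent vector $T$ with $T\preceq\Psi_1-\Psi_0$. Therefore $f_Y(\Psi_1)-f_Y(\Psi_0)\ge\langle YY^*,T\rangle=0$.

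If $\M$ is not Loewner convex, then $\langle S,\cdot\rangle$ has distinct minimizers $\Psi_0,\Psi_1\in\M_1$ for some $S\in\PD_m$. For small $\varepsilon>0$ we can write $S-\varepsilon\Psi_0^{-1}=YY^*$. By~\eqref{eq:amgm}, the point $\Psi_0$ is critical for $f_Y$, but $f_Y(\Psi_1)<f_Y(\Psi_0)$.
\end{proof}

\begin{remark}
In the language of Alexandr and Ho\c{s}ten~\cite{AH}, this proof shows that a smooth model is Loewner convex exactly when all its logarithmic Voronoi cells equal their log-normal spectrahedra. They obtain this equality when there are no competing critical points, as for linear concentration models and models of ML degree one.
\end{remark}

\section{Gaussian group models}\label{sec:groups}

We now specialize to $\M_G$. Homogeneity turns Loewner convexity into a condition at the identity. The matrix $Q(X)$ enters through the formulas
\begin{equation}\label{eq:Q}
\frac{d^2}{dt^2}\Big|_{t=0}\|e^{tX}Y\|^2=\langle Q(X)Y,Y\rangle,\qquad \tr Q(X)=\|X+X^*\|^2 .
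\end{equation}

\subsection{Uniqueness of the MLE via convexity}

\begin{theorem}\label{thm:unique}
Let $G\subseteq\GL_m(\KK)$ be any Zariski closed group that contains the non-zero scalars. The following are equivalent:
\begin{itemize}
\item[(i)] every stable tuple has a unique MLE;
\item[(ii)] every tuple of rank $m$ has a unique MLE;
\item[(iii)] $\M_G$ is Loewner convex;
\item[(iv)] every critical tuple has minimal norm in its $H$-orbit;
\item[(v)] $\M_G$ is connected and~\eqref{eq:C} holds.
\end{itemize}
If they hold, then a tuple with finitely many MLEs has a unique MLE, and a polystable tuple has a unique MLE if and only if its stabilizer is compact.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:models} and Proposition~\ref{prop:critical} show that (ii), (iii) and (iv) are equivalent.

Assume (iv). The trace $f_I$ is proper, so it has a critical point on each component of $\M_1$. Every such point is a global minimizer, and hence equals $I$ by~\eqref{eq:amgm}. So $\M_G$ is connected. The convex cone $\mathcal T+\PSD_m$ is closed, because the trace vanishes on $\mathcal T$ and is proper on $\PSD_m$. Suppose it does not contain $Q(X)$ for some $X\in\fh$. Separation gives $S\in\PSD_m$ with $S\perp\mathcal T$ and $\langle S,Q(X)\rangle<0$. Write $S=YY^*$. Then $Y$ is critical, but by~\eqref{eq:Q} it does not have minimal norm. This contradiction proves (v).

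Assume (v), and let $Y$ have rank $m$. Consider a critical point $h^*h$ of $f_Y$. Replacing $Y$ by $hY$, we may assume that it is $I$. For small $\varepsilon>0$, the matrix $YY^*-\varepsilon I$ is positive semidefinite and orthogonal to $\mathcal T$. Pairing it with~\eqref{eq:C} and using~\eqref{eq:Q} gives
\[ \langle Q(X)Y,Y\rangle\ge\varepsilon\|X+X^*\|^2\qquad\text{for all }X\in\fh .\]
The left side is the Hessian of $f_Y$ at $I$, evaluated on the tangent vector $X+X^*$. So all critical points are non-degenerate local minima, and Lemma~\ref{lem:flow}(a) gives (ii).

If $Y$ has rank $m$, then $h\mapsto hY$ is the restriction of an injective linear map to the closed set $H\subseteq\KK^{m\times m}$. Hence $Y$ is stable, and (i) implies (ii).

Finally, assume (iii). If $Y$ is polystable and $H_Y$ is compact, then $h\mapsto hY$ is proper by (G3). The set of MLEs is then non-empty and bounded, so it is a point by Theorem~\ref{thm:models}(b). This includes (i). Conversely, a unique MLE $\hat\Psi$ satisfies $s^*\hat\Psi s=\hat\Psi$ for all $s\in H_Y$, so $H_Y$ is compact. A non-empty finite set of MLEs is a point by Theorem~\ref{thm:models}(a).
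\end{proof}

Next we describe all MLEs given a polystable tuple. This extends \cite[Propositions~3.9 and~3.14]{AKRS}. The hypothesis is necessary, because the conclusion for tuples of rank $m$ is condition (ii) above.

\begin{theorem}\label{thm:oneorbit}
Let $\M_G$ be Loewner convex. Then $K$ is a maximal compact subgroup of $H$. If $Y$ is polystable, then the tuples of minimal norm in $HY$ form a single $K$-orbit. Moreover, if $\hat\Psi$ is one MLE given $Y$, then the set of all MLEs is $\{s^*\hat\Psi s\mid s\in H_Y\}$.
\end{theorem}

\begin{proof}
Let $K'\subseteq H$ be maximal compact. By averaging, choose $S\in\PD_m$ with $kSk^*=S$ for all $k\in K'$. The unique minimizer $h^*h$ of $\langle S,\cdot\rangle$ on $\M_1$ satisfies $k^*h^*hk=h^*h$ for these $k$. Thus $hK'h^{-1}\subseteq K$, and $K$ is maximal compact.

Put $O=HY$, and let $O_{\min}$ be its set of points of minimal norm. This set is non-empty, compact, semialgebraic and real analytic. Let $C$ be a maximal compact subgroup of $H_Y$, and put $d=\dim K-\dim C$. We compare $\dim O_{\min}$ with $d$.

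First, $O$ has no homology above degree $d$. Indeed, choose a conjugate $K''$ of $K$ that contains $C$. By (G1), the bundle $H/C\to H/H_Y$ has contractible fibres, and the bundle $H/C\to H/K''$ has a contractible base. Hence $O$ is homotopy equivalent to $K''/C$, a manifold of dimension $d$.

Second, $O_{\min}$ is a retract of $O$. As a compact semialgebraic set, it is a retract of some neighbourhood. The norm is proper on $O$, so this neighbourhood contains a sublevel set of the squared norm at a level above the minimum. By Theorem~\ref{thm:unique}(iv) there are no critical points outside $O_{\min}$. So $O$ retracts onto that sublevel set, by Lemma~\ref{lem:flow}(b).

It follows that the homology of $O_{\min}$ embeds in that of $O$. Theorem~\ref{thm:BH} gives $\dim O_{\min}\le d$. On the other hand, the $K$-stabilizer of a point of $O$ is conjugate to a compact subgroup of $H_Y$. So every $K$-orbit in $O_{\min}$ has dimension at least $d$. The orbits of a compact linear group are the fibres of a real polynomial map. By the dimension formula for semialgebraic maps, $O_{\min}$ consists of finitely many $K$-orbits. Each of them is then open and closed in $O_{\min}$.

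Since $K\backslash H$ is connected, $K$ meets every component of $H$. Given $Y',Y''\in O_{\min}$, there is therefore $k\in K$ such that a path in $O$ joins $kY'$ to $Y''$. The retraction maps it to a path in $O_{\min}$ with the same ends. Hence $Y''\in KY'$.

Finally, suppose $h_1^*h_1$ and $h_2^*h_2$ minimize $f_Y$. Then $h_2Y=kh_1Y$ for some $k\in K$. The element $s=h_1^{-1}k^{-1}h_2$ lies in $H_Y$, and $h_2^*h_2=s^*h_1^*h_1s$. Conversely, $H_Y$ preserves $f_Y$.
\end{proof}

The following family will illustrate several different behaviours. For integers $p,q$, and for $t\in\KK^\times$ and $u\in\KK$, let $h(t,u)$ act on $v=(x_1,y_1,x_2,y_2)\in\KK^4$ by
\[ h(t,u)\,v=\big(t^{-q}x_1,\ t^{p}(y_1+ux_1),\ t^{-p}x_2,\ t^{q}(y_2+ux_2)\big).\]
These matrices form a group. Let $G_{p,q}$ be the Zariski closure of the group of their non-zero multiples. Its model describes two regressions with a common slope. The group $H$ is the product of a finite group of diagonal isometries with $\{h(t,u)\}$. The finite factor affects neither the model nor stability.

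\begin{example}
Connectedness alone is not enough. For $G_{-1,1}$, take the single sample $Y=(1,-\sqrt2,1,\sqrt2)$. The function $\|h(t,u)Y\|^2$ is proper in $(t,u)$, so $Y$ is stable. Its minimum over $t$ is $2\big((3+|u|^2)^2-8(\operatorname{Re}u)^2\big)^{1/2}$. This is smallest exactly at $u=\pm1$, so there are two MLEs. The example is a version of the bimodality in the Behrens--Fisher problem, see~\cite{BHR}. \exSymbol
\end{example}

\begin{example}\label{ex:lasso}
For $G_{0,1}$, put $\sigma=|t|^{-2}$. Then
\[ \|h(t,u)v\|^2=\sigma|x_1|^2+|y_1+ux_1|^2+|x_2|^2+|y_2+ux_2|^2/\sigma \]
is convex in $(\sigma,u)$ for every $v$. So the model is Loewner convex. The sample $Y=(1,-c,1,0)$ is not polystable, since $h(t,0)Y\to(0,-c,1,0)$ as $t\to\infty$. The infimum of $\|h(t,u)Y\|^2$ over $\sigma$ is $1+|u-c|^2+2|u|$, and it is attained if and only if $u\ne0$. This function of $u$ has a non-zero minimizer exactly when $|c|>1$. Thus an MLE exists if and only if $|c|>1$, and part (c) of the dictionary fails. \exSymbol
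\end{example}

\subsection{Existence of the MLE via polystability}
To recover part (c), we require the matrix $Z$ in~\eqref{eq:C} to lie in $\fu$, and we ask for some slack in the inequality.

\begin{definition}
The group $G$ is \emph{strongly convex} if $K$ is maximal compact in $H$ and the following holds for some Levi subgroup with Cartan decomposition $L=K\exp(\fp)$. For every $X\in\fp\oplus\fu$ there are $Z\in\fu$ and $\varepsilon>0$ with
\begin{equation}\label{eq:strong}
Q(X)\succeq Z+Z^*+\varepsilon X^*X .
\end{equation}
\end{definition}

The condition on $K$ is necessary for the dictionary, by Theorem~\ref{thm:oneorbit}. We do not require the matrices in $\fp$ to be Hermitian.

\begin{theorem}\label{thm:complete}
Let $G$ be strongly convex. Then every critical tuple has minimal norm in its $H$-orbit, and this orbit is closed. Moreover, $G$ satisfies the complete dictionary.
\end{theorem}

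\begin{proof}
We minimize over $U$ first, and then follow the convexity argument of Kempf and Ness~\cite{KN} on $K\backslash L$. If a tuple $Y'$ is orthogonal to $\fu Y'$, then~\eqref{eq:strong} shows that for $X\in\fp\oplus\fu$ we have
\begin{equation}\label{eq:positive}
\langle Q(X)Y',Y'\rangle\ge0,\quad\text{with equality only if }XY'=0 .
\end{equation}
Take $X\in\fu$. We see that all critical points of the squared norm on a $U$-orbit are non-degenerate local minima. By (G3) and Lemma~\ref{lem:flow}(a), each $U$-orbit contains exactly one of them.

Let $Y$ be critical, and define
\[ \phi(A)=\min_{Y'\in UY}\|e^AY'\|^2\qquad\text{for }A\in\fp .\]
This function is continuous, since $\phi(A)\le\|e^Ae^{-B}\|_{\mathrm{op}}^2\,\phi(B)$. Fix $A$, and let $Y_t$ be the point of minimal norm in the $U$-orbit $e^{tA}UY=Ue^{tA}Y$. Then $Y_0=Y$. By non-degeneracy and the implicit function theorem, $Y_t$ is smooth in $t$. Locally we can write $Y_t=e^{tA}u_tY$ for a smooth curve $u_t$ in $U$. Hence $\dot Y_t=X_tY_t$, where $X_t=A+N_t$ and $N_t$ is a smooth curve in $\fu$. Since $Y_t\perp\fu Y_t$, we obtain
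\[ \frac{d}{dt}\phi(tA)=2\langle X_tY_t,Y_t\rangle,\qquad
\frac{d^2}{dt^2}\phi(tA)=\langle Q(X_t)Y_t,Y_t\rangle .\]
By~\eqref{eq:positive}, the function $t\mapsto\phi(tA)$ is convex. Its derivative vanishes at $t=0$. So $\phi(A)\ge\phi(0)=\|Y\|^2$. As $H=K\exp(\fp)U$, the tuple $Y$ has minimal norm.

Let $L_0$ be the stabilizer in $L$ of the closed set $UY$, and put $\fp_0=\fp\cap\operatorname{Lie}(L_0)$. If $\phi(A)=\phi(0)$, then $\phi(tA)$ is constant on $[0,1]$. There $\dot Y_t=0$ by~\eqref{eq:positive}, so $e^{tA}\in L_0$ and $A\in\fp_0$. Let $\fp_1$ be the orthogonal complement of $\fp_0$ in $\fp$, for the Riemannian metric $|\cdot|$ from (G2). Compactness of the unit sphere of $\fp_1$ and convexity along rays give $c>0$ with
\begin{equation}\label{eq:growth}
\phi(A)\ge\phi(0)+c|A|\qquad\text{for all }A\in\fp_1\text{ with }|A|\ge1 .
\end{equation}

We claim that $L=K\exp(\fp_1)L_0$. The orbit $oL_0$ is closed in $K\backslash L$, because $K$ is compact. Given $l\in L$, choose a point $ol_0$ on this orbit nearest to $ol$. Then $o$ is a point of the orbit nearest to $oll_0^{-1}$. A shortest geodesic from $o$ to $oll_0^{-1}$ is orthogonal to the orbit, so its initial velocity $A$ lies in $\fp_1$. Thus $l\in Ke^Al_0$, as claimed.

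Every sequence in $HY$ therefore has the form $k_je^{A_j}Y'_j$, with $k_j\in K$, $A_j\in\fp_1$ and $Y'_j\in UY$. Suppose that it converges. By~\eqref{eq:growth} the $A_j$ are bounded. After passing to a subsequence, $k_j$ and $A_j$ converge, and hence so does $Y'_j$. The limit of $Y'_j$ lies in the closed set $UY$. So $HY$ is closed.

If a tuple has an MLE, then its orbit contains a non-zero critical tuple, and it is polystable. This gives part (c) of the dictionary. We have also verified condition (iv) of Theorem~\ref{thm:unique}. The remaining parts follow from (c) and Theorems~\ref{thm:unique} and~\ref{thm:oneorbit}.
\end{proof}

\begin{example}\label{ex:strong}
For $G_{1,2}$, an element $X\in\fp\oplus\fu$ acts by
\[ Xv=(-2\tau x_1,\ \tau y_1+ux_1,\ -\tau x_2,\ 2\tau y_2+ux_2),\qquad \tau\in\RR,\ u\in\KK .\]
We compute
\begin{align*}
\tfrac12\langle Q(X)v,v\rangle={}&8|\tau x_1|^2+2|\tau x_2|^2+\big(2|\tau y_1|^2+\langle\tau y_1,ux_1\rangle+|ux_1|^2\big)\\
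&+\big(8|\tau y_2|^2+5\langle\tau y_2,ux_2\rangle+|ux_2|^2\big).
\end{align*}
Both brackets are positive definite forms, as $1<8$ and $25<32$. So~\eqref{eq:strong} holds with $Z=0$, and $G_{1,2}$ satisfies the complete dictionary. This group is not reductive. The optimal slope depends on the unknown variances, so it is not given by ordinary least squares. \exSymbol
\end{example}

\begin{example}\label{ex:cubics}
Let $G\subseteq\GL_4(\RR)$ be the group $\GL_2(\RR)$ acting on binary cubics. The $O_2$-invariant inner products form a two-dimensional cone, and $K=O_2$ for each of them. The group is self-adjoint along a single ray of this cone. There, each non-zero $A\in\fp$ is symmetric with eigenvalues $\pm a,\pm3a$, where $a\neq0$. So $Q(A)=4A^2$ is positive definite. By compactness of the unit circle in $\fp$, the matrices $Q(A)$ stay positive definite for all nearby inner products in the cone. We obtain real reductive groups that satisfy the complete dictionary without being self-adjoint. \exSymbol
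\end{example}

\section{Groups of regression type}\label{sec:regression}

In this section we give an algebraic condition that implies strong convexity. We then show that it is forced once the representation and the inner product are allowed to vary.

\subsection{The dictionary for groups of regression type}

\begin{definition}
The group $G$ is of \emph{regression type} if $H$ has a self-adjoint Levi subgroup $L=K\exp(\fp)$ such that $XN\in\fu$ for all $X\in\fp\oplus\fu$ and $N\in\fu$.
\end{definition}

In this case $\fu$ is a nilpotent associative algebra, so $U=I+\fu$. Over $\CC$, the condition on products is equivalent to $\fg\fu\subseteq\fu$.

\begin{proposition}\label{prop:regression}
A group of regression type is strongly convex. Hence it satisfies the complete dictionary.
\end{proposition}

\begin{proof}
Let $X=A+N$ with $A\in\fp$ and $N\in\fu$. Then $Z=2AN-[A,N]+N^2$ lies in $\fu$, and $Q(X)=2A^2+Z+Z^*+2X^*X$. Since $A$ is Hermitian, \eqref{eq:strong} holds with $\varepsilon=2$.
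\end{proof}

\begin{example}
Self-adjoint groups are of regression type, with $\fu=0$. So is the unit group of a matrix algebra $\mathcal B\oplus\mathcal J$, where $\mathcal B$ is a unital subalgebra closed under adjoints and $\mathcal J$ is a nilpotent ideal. This covers the groups of TDAGs in~\cite{AKRS} and the groups of compatibly coloured DAGs in~\cite{MRS}, for which $\mathcal B$ is diagonal. For $m_1,m_2\geq 2$, the invertible matrices
\[ \begin{bmatrix} a&0\\ b& g_1\otimes g_2\end{bmatrix},\qquad a\in\GL_{m_0},\quad g_i\in\GL_{m_i},\quad b\in\KK^{m_1m_2\times m_0},\]
form a group of regression type that is of neither kind. Its model is multivariate regression with matrix normal errors. \exSymbol
\end{example}

Over the complex numbers we obtain a converse to \cite[Theorem~3.15]{AKRS}. Example~\ref{ex:cubics} shows that this converse fails over $\RR$.

\begin{corollary}
Let $\KK=\CC$ and assume $\fg\fu\subseteq\fu$, as holds for all reductive groups and all unit groups of matrix algebras. Then $G$ satisfies the complete dictionary if and only if $H$ has a self-adjoint Levi subgroup. In particular, a complex reductive group satisfies it if and only if it is self-adjoint.
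\end{corollary}

\begin{proof}
If the dictionary holds, then $K$ is maximal compact by Theorems~\ref{thm:unique} and~\ref{thm:oneorbit}. By (G1) and (G2), some Levi subgroup equals $K\exp(\mathsf i\operatorname{Lie}K)$, which is self-adjoint. The other direction is Proposition~\ref{prop:regression}.
\end{proof}

The next statement explains the name. It is a group version of Kruskal's condition for ordinary and generalized least squares to agree~\cite{Kru}.

\begin{corollary}\label{cor:projection}
Let $G$ be of regression type, and let $\bar Y$ be the orthogonal projection of $Y$ onto $(\fu Y)^\perp$. Then $\bar Y\in UY$, and
\[ \|l(I+N)\bar Y\|^2=\|l\bar Y\|^2+\|lN\bar Y\|^2\qquad\text{for all }l\in L,\ N\in\fu .\]
Hence minimizing the norm over $HY$ reduces to minimizing it over $L\bar Y$.
\end{corollary}

\begin{proof}
We have $\bar Y\in Y+\fu Y=UY$, so $\fu\bar Y\subseteq\fu Y$. Since $l^*l\in\exp(\fp)$, the matrix $l^*lN$ lies in $\fu$. So the cross term $\langle l^*lN\bar Y,\bar Y\rangle$ vanishes.
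\end{proof}

\subsection{Enlargements}
For the rest of the paper, $H$ has a self-adjoint Levi subgroup $L$. By (G2), this can always be arranged by a choice of inner product. We put $\tilde L=\KK^\times L$, so that $G=\tilde L\ltimes U$. An inner product on a rational representation $\varrho$ of $G$ is \emph{compatible} if $\varrho(l^*)=\varrho(l)^*$ for all $l\in\tilde L$. Over $\CC$, this says that it is invariant under the unitary matrices in $G$.

\begin{definition}
Let $\varrho$ be a representation of $G$ on $V^k\oplus W$, where $k\geq1$ and $W$ is a rational representation on which $U$ acts trivially. Fix a compatible inner product. We call the Zariski closure of $\KK^\times\varrho(G)$, with this inner product, an \emph{enlargement} of $G$.
\end{definition}

Enlargements of self-adjoint groups are self-adjoint, so they inherit the dictionary. We now find all groups with this inheritance property.

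\begin{theorem}\label{thm:classification}
The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is of regression type;
\item[(ii)] every enlargement of $G$ satisfies the complete dictionary;
\item[(iii)] in every enlargement of $G$, tuples of full row rank have a unique MLE.
\end{itemize}
\end{theorem}

The proof uses enlargements to treat responses $y$ and regressors $x$ as unrelated data.

\begin{lemma}\label{lem:test}
Assume (iii). Let $x,y\in\KK^{m\times n}$. Let $w$ be a vector in a rational representation $W$ with trivial $U$-action and a compatible inner product. Define $F\colon G\to\RR$ by
\[ F(lu)=\|l(y+(u-I)x)\|^2+\|lw\|^2\qquad\text{for }l\in\tilde L,\ u\in U .\]
If $I$ is a critical point of $F$, then it is a global minimizer.
\end{lemma}

\begin{proof}
The filtration $V\supseteq\fu V\supseteq\fu^2V\supseteq\dots$ by linear spans is $G$-stable and ends at zero. Split it orthogonally as $V=V_1\oplus\dots\oplus V_r$, with projections $\pi_j$. These commute with the self-adjoint group $\tilde L$, and $\pi_j(u-I)\pi_j=0$ for $u\in U$. Put $Y_j=\pi_jy+(I-\pi_j)x$. Then $\pi_juY_j=\pi_j(y+(u-I)x)$, and so
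\[ F(g)=\sum_{j=1}^r\|\pi_jgY_j\|^2+\|gw\|^2 .\]
Choose $\lambda>0$ and a tuple $Y_0$ with $\sum_{j=0}^rY_jY_j^*=\lambda I$. Put $\pi_0=0$, and fix $\delta>0$.

Let $\varrho$ be the representation on the orthogonal sum $V^{r+1}\oplus W\oplus\KK\oplus\KK$, defined as follows. For $0\leq j\leq r$, the $j$th copy of $V$ has the inner product with matrix $\pi_j+\delta I$. The group acts on the first line by $\det^{-1}$, and on the second by the character that makes $\det\varrho(g)=1$ for all $g$. The inner product is compatible. In the resulting enlargement, the subgroup that plays the role of $H$ contains $\varrho(G)$ and has Lie algebra $d\varrho(\fg)$.

Consider the tuple $(Y_0,\dots,Y_r,w,\sqrt{\delta\lambda},0)$, with its components padded by zero columns to a common length. Its image under $\varrho(g)$ has squared norm
\[ F(g)+\delta\lambda\big(\|g\|^2+|\det g|^{-2}\big).\]
Both summands are critical at $g=I$. By (iii) and Theorem~\ref{thm:unique}, the sum is minimized at $I$. Now let $\delta\to0$.
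\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
An enlargement has unipotent radical $\varrho(U)$, and the Zariski closure of $\KK^\times\varrho(\tilde L)$ is a self-adjoint Levi subgroup of it. The Hermitian elements in the Lie algebra of this subgroup are $d\varrho(A)+cI$, with $A\in\fp\oplus\RR I$ and $c\in\RR$. If $X\in\fg$ and $N,XN\in\fu$, then $d\varrho(X)d\varrho(N)=d\varrho(XN)$, since both sides vanish on $W$. So regression type passes to enlargements, and (i) implies (ii) by Proposition~\ref{prop:regression}. Tuples of full row rank are stable, so (ii) implies (iii). We now assume (iii), and prove (i) in two steps.

\smallskip
\emph{Step 1: $\fu\fu\subseteq\fu$.} Let $B$ be a matrix orthogonal to $\fu$, and let $\varepsilon\in\RR$. In Lemma~\ref{lem:test}, take $y=I$ and $x=\varepsilon B^*$, and let $w$ be a unit vector in the representation $\det^{-1}$. On $\tilde L$ we have $F(l)=\|l\|^2+|\det l|^{-2}$, which is critical at $I$. The derivative of $F$ along $N\in\fu$ is $2\varepsilon\langle N,B\rangle=0$. The lemma gives
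\[ \|I+\varepsilon(u-I)B^*\|^2\ge\|I\|^2\qquad\text{for all }u\in U,\ \varepsilon\in\RR .\]
So $\langle u-I,B\rangle=0$, and hence $U-I\subseteq\fu$. Expanding $e^{tN}-I$ shows that $N^2\in\fu$ for $N\in\fu$. Thus $\fu$ is closed under anticommutators as well as commutators. It follows that $\fu\fu\subseteq\fu$ and $U=I+\fu$.

\smallskip
\emph{Step 2: $\fp\fu\subseteq\fu$.} It suffices to show $\fa\fu\subseteq\fu$ for each maximal commutative subspace $\fa$ of $\fp\oplus\RR I$. For a linear form $\chi$ on $\fa$, let $P_\chi$ be the orthogonal projection onto the $\chi$-weight space of $V$, which may be zero. Every weight of $V$ has $\chi(I)=1$, so two distinct weights are linearly independent. Decompose $\fu=\bigoplus_\gamma\fu_\gamma$ into weight spaces for the adjoint action of $\fa$. For $M\in\fu_\gamma$ we have $MP_{\chi-\gamma}=P_\chi M$. Fix $\gamma$, and put
\[ \fs=\{M\in\fu_\gamma\mid P_\chi M\in\fu_\gamma\text{ for all }\chi\}.\]
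Since $\fa$ lies in the real span of the $P_\chi$, it is enough to show $\fs=\fu_\gamma$. Suppose this fails. Note that both $\fs$ and its orthogonal complement $\fs^\perp$ in $\KK^{m\times m}$ are preserved by left multiplication with each $P_\chi$.

Choose a non-zero $N\in\fu_\gamma\cap\fs^\perp$ whose support $\Sigma=\{\chi\mid P_\chi N\ne0\}$ is minimal. Since $N\notin\fs$, the set $\Sigma$ contains two distinct weights $\chi_0$ and $\chi_1$. Scale $N$ so that $\|P_{\chi_1}N\|=1$, and put $P=P_{\chi_0}+\sum_{\chi\notin\Sigma}P_\chi$.

Let $M\in\fu_\gamma$ satisfy $PM=0$. Then $P$ also annihilates the component of $M$ in $\fu_\gamma\cap\fs^\perp$. That component is zero, by minimality of $\Sigma$. So $M\in\fs$, and $\langle M,P_{\chi_1}N\rangle=0$. Hence the linear form $\langle\cdot,P_{\chi_1}N\rangle$ on $\fu_\gamma$ factors through $M\mapsto PM$. In other words, there is a matrix $B$ such that
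\[ D=P_{\chi_1}N+PB\quad\text{is orthogonal to }\fu_\gamma .\]
From $0=\langle N,D\rangle=1+\langle N,P_{\chi_0}D\rangle$ we see that $P_{\chi_0}D\ne0$. The weights $\chi$ with $P_\chi D\ne0$ are therefore $\chi_0$, $\chi_1$, and the members of a set $\Sigma'$ disjoint from $\Sigma$.

Let $q$ be a large integer. We build tuples $x$ and $y$ with one block of $m$ columns for each $\chi\in\{\chi_0,\chi_1\}\cup\Sigma'$, namely
\[ y_\chi=c_\chi P_\chi D,\qquad x_\chi=c_\chi^{-1}P_{\chi-\gamma}.\]
Here $c_{\chi_1}=1$, the constant $c_{\chi_0}>0$ is chosen so that $\|y_{\chi_0}\|^2=q$, and $c_\chi=1/q$ for $\chi\in\Sigma'$. Let $G$ act on the dual space $V^\vee$ through $G/U=\tilde L$. Let $W$ be the orthogonal sum of $(V^\vee)^{\otimes(q+1)}$ and one copy of $V^\vee$ for each $\chi\in\Sigma'$. The first component of $w\in W$ is a unit vector of weight $-\chi_1-q\chi_0$. The component for $\chi\in\Sigma'$ is a vector of weight $-\chi$ and norm $\|y_\chi\|$.

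We check that $I$ is a critical point of the resulting function $F$. For $M\in\fu$ with component $M_\gamma\in\fu_\gamma$, we have
\[ \langle Mx,y\rangle=\sum_\chi\langle P_\chi MP_{\chi-\gamma},D\rangle=\langle M_\gamma,D\rangle=0 .\]
The Lie algebra of $\tilde L$ is spanned by $\fa$, by skew-Hermitian matrices, and by elements of non-zero weight. For a vector $v$ of weight $\nu$, the derivative of $\|lv\|^2$ at $I$ vanishes along the last two kinds, and equals $2\|v\|^2\nu$ on $\fa$. These forms add up to zero over the columns of $y$ and the components of $w$. So $I$ is critical, and it minimizes $F$ by Lemma~\ref{lem:test}.

Choose $A\in\fa$ with $\chi_1(A)=1$ and $\chi_0(A)=-1/q$, in such a way that $A$ stays bounded as $q\to\infty$. By Step~1, the curve $e^{tA}(I-2tN)$ lies in $G$. The coefficient of $t^2$ in $F\big(e^{tA}(I-2tN)\big)$ is
\begin{equation}\label{eq:coefficient}
2\|Ay\|^2-8\langle Ay,Nx\rangle+4\|Nx\|^2+2\|Aw\|^2 .
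\end{equation}
We have $Ay_\chi=\chi(A)y_\chi$ and $Nx_\chi=c_\chi^{-1}P_\chi N$. For $\chi=\chi_1$, both blocks equal $P_{\chi_1}N$, which has norm one. For $\chi=\chi_0$, both are $O(q^{-1/2})$. For $\chi\in\Sigma'$, the first is $O(1/q)$ and the second is zero. Finally, $A$ annihilates the first component of $w$, so $\|Aw\|=O(1/q)$. Hence~\eqref{eq:coefficient} tends to $2-8+4=-2$ as $q\to\infty$. For large $q$, this contradicts the minimality of $F$ at $I$.
\end{proof}

\begin{remark}
The group $G_{1,2}$ is not of regression type, since $\fp\fu$ contains the map $v\mapsto(0,x_1,0,2x_2)$. It satisfies the complete dictionary by Example~\ref{ex:strong}, while one of its enlargements does not. For a single model we have shown the implications
\[ \text{regression type}\ \Rightarrow\ \text{strongly convex}\ \Rightarrow\ \text{complete dictionary}\ \Rightarrow\ \text{Loewner convex}. \]
The first and the last cannot be reversed, by Examples~\ref{ex:strong} and~\ref{ex:lasso}. We do not claim a converse to the second.
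\end{remark}

\end{document}
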